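\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Exp}[Def]{Example}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Conv}[Def]{Convention}
\newtheorem*{Theo*}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb{C}}
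\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\title[A noncommutative Mahler inequality]{The growth of $2$-representation tame algebras\\ and a noncommutative Mahler inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a prime noetherian, nonnegatively graded $3$-Calabi-Yau algebra of Gelfand-Kirillov dimension $3$ and Gorenstein parameter $\ell$. We prove that the trace of its matrix Hilbert series has leading coefficient at least $27/\ell^3$ at $t=1$. Equality holds if and only if, up to shifts at the vertices, all arrows have degree $\ell/3$ and the quiver satisfies McKay's eigenvalue equation. Thus the algebras arising from finite subgroups of $\SL_3(\CC)$ that contain the centre have the slowest growth among all $2$-representation tame algebras. For noncommutative crepant resolutions the theorem is a sharp inequality between volume and rank. It answers a question of Gulotta, and its toric case is Mahler's inequality for convex polygons. As a step in the proof, we show that every such $\Gamma$ is a fractional dimer model, which gives a sharp bound on the number of its arrows.
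\end{abstract}

\maketitle

\section{Introduction}
McKay \cite{McKay} observed that the dimensions of the irreducible representations of a finite subgroup of $\SL_2(\CC)$ form an eigenvector of its McKay quiver, with eigenvalue $2$. This equation singles out the extended Dynkin diagrams, and every connected tame hereditary algebra comes from such a group.

The analogues of tame hereditary algebras in the next dimension are the $2$-representation tame algebras of Herschend, Iyama and Oppermann \cite{HIO}. They are the degree $0$ parts of those graded $3$-Calabi-Yau algebras of Gorenstein parameter $1$ which are finite over their centre. For a finite group $G\leq \SL_3(\CC)$, the skew-group algebra $\CC[x_1,x_2,x_3]\ast G$ is $3$-Calabi-Yau \cite{BSW}. The adjacency matrix $A$ of its quiver satisfies
\begin{equation}\label{eq:McKay}
Av=A^Tv=3v\quad\text{for some vector $v$ with positive entries.}
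\end{equation}
Dramburg and Gasanova \cite{DGA,DG} and Dramburg \cite{Dra} studied when this quiver has a cut, and so obtained many $2$-representation tame algebras. For the groups of types (C) and (D), a cut exists precisely when $G$ contains the centre of $\SL_3(\CC)$ \cite{DG}.

This time, however, groups do not account for all examples. Others come from dimer models, from del Pezzo surfaces and from mutation, and most of these violate \eqref{eq:McKay}. We know of no classification; see \cite{GR} for quivers with at most three vertices. So one would like to know what all these algebras have in common, and what distinguishes the McKay quivers among them. We prove that they all obey one inequality, and that \eqref{eq:McKay} describes its equality case.

Let $\Gamma$ be a basic graded algebra with quiver $Q$, and write $d_a$ for the degree of an arrow $a$. We measure the growth of $\Gamma$ by
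\[
\mult(\Gamma)=\lim_{t\to 1}\,(1-t)^3\sum_{i\in Q_0}\sum_k \dim(e_i\Gamma_ke_i)\,t^k .
\]
This number does not change when the projectives $e_i\Gamma$ are shifted.

\begin{Theo*}[Theorem \ref{Theo:main}]
Let $\Gamma$ be a basic, locally finite, nonnegatively graded bimodule $3$-Calabi-Yau algebra of Gorenstein parameter $\ell\geq1$. Suppose that $\Gamma$ is prime and noetherian of Gelfand-Kirillov dimension $3$. Then
\[
\ell^3\mult(\Gamma)\geq 27 .
\]
Equality holds if and only if $Q$ satisfies \eqref{eq:McKay} and there are real numbers $\mu_i$ with $d_a=\ell/3+\mu_j-\mu_i$ for every arrow $a\colon i\to j$.
\end{Theo*}

The algebra $\Gamma$ need not be Koszul or finite over its centre. The quiver of $\Gamma_0$ may have oriented cycles, as in Tomonaga's example \cite{Tom}. The theorem has the following consequences.
\begin{enumerate}
\item The $3$-preprojective algebra of a $2$-representation tame algebra has multiplicity at least $27$, and the algebras constructed in \cite{DG} attain this bound (Corollary \ref{Cor:tame} and Example \ref{Exp:groups}).
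\item Let $R$ be a graded Gorenstein threefold singularity which has a nonnegatively graded noncommutative crepant resolution. Then every graded noncommutative crepant resolution $\End_R(\bigoplus_iM_i)$ satisfies
\begin{equation}\label{eq:Mahler}
\vol(R)\cdot\sum_i(\rk_R M_i)^2\geq 27
\end{equation}
(Corollary \ref{Cor:NCCR}). For $R=\CC[x_1,x_2,x_3]^G$ this reads $\sum_i(\rk_R M_i)^2\geq|G|$, so no graded resolution is smaller than the skew-group algebra.
\end{enumerate}

The closest earlier result is due to Gulotta \cite[Section 4]{Gul}. He proved \eqref{eq:Mahler} for dimer models, in the form of an upper bound on the central charge of a toric gauge theory. He then proposed the sum of the squared ranks as the right quantity beyond the toric case, tested it on del Pezzo quivers, and asked whether the inequality holds more generally. Corollary \ref{Cor:NCCR} answers this for the quivers of graded resolutions as above. For dimer models, \eqref{eq:Mahler} is Mahler's inequality \cite{Mah} for a convex polygon and its polar; compare \cite{MS}. Polygons also govern the resolutions of cones over del Pezzo surfaces \cite{NVdB}. Our proof uses neither a polygon nor a commutative model.

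The proof has two independent parts. The first recovers, for every $\Gamma$, the counting that Euler's formula provides for a dimer model on a torus. Let $r_i$ be the rank of $e_i\Gamma$. We put nonnegative weights on the cycles of the potential so that each arrow $i\to j$ is covered exactly $r_ir_j$ times, and so that the total weight is the one predicted by Euler's formula (Theorem \ref{Theo:weights}). One consequence is the bound
\[
\sum_{a\colon i\to j}r_ir_j\leq 3\sum_i r_i^2,
\]
which is again an equality for McKay quivers. The argument is related to the Golod-Shafarevich inequality, which Gaddis and Rogalski \cite{GR} used to bound the number of loops.

The second part is a formula for the multiplicity. Eager \cite{Eag} expressed the inverse volume of a Calabi-Yau cone as a cubic polynomial in suitably shifted degrees of the arrows. These shifted degrees can be negative, and then the cubic cannot be bounded cycle by cycle. We refine the formula using the Harder-Narasimhan filtrations of the projectives. With the help of Mukai's lemma \cite{Muk,Kul}, we show that all terms outside one period cancel (Proposition \ref{Pro:support}). This allows us to replace the cubic by a function for which the required estimate holds.

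\subsection{Outline}
Section \ref{Sec:prelim} fixes the setting and defines the rank vector. We construct the weights on cycles in Section \ref{Sec:weights}, and study Harder-Narasimhan factors in Section \ref{Sec:HN}. The main theorem is proved in Section \ref{Sec:main}. Section \ref{Sec:applications} contains the applications and examples.

\section{Preliminaries}\label{Sec:prelim}
\subsection{Conventions and notation}
The ground field is $\CC$, and $D=\Hom_\CC(-,\CC)$. Modules are right modules, and paths are composed from left to right. The shift is $M(n)_k=M_{n+k}$. We write Hilbert series in the variable $s$, where $t=e^{-s}$, so that $h_M(s)=\sum_k\dim (M_k)e^{-ks}$. Estimates in $s$ refer to the limit $s\to0^+$. We write $\one$ for the vector with all entries $1$, and $|v|=\one^Tv$.

\begin{Def}[{\cite[Definition 3.1]{AIR}}]
A graded algebra $\Gamma$ is \emph{bimodule $3$-Calabi-Yau of Gorenstein parameter $\ell$} if it has a bounded resolution $B_\bullet$ by finitely generated graded projective bimodules such that $B_\bullet\simeq\Hom_{\Gamma^e}(B_\bullet,\Gamma^e)[3](-\ell)$.
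\end{Def}

For the application to crepant resolutions, we allow slightly more gradings than in the introduction.

\begin{Conv}\label{Conv}
Until the end of Section \ref{Sec:main}, $\Gamma$ is a locally finite $\ZZ$-graded algebra with $\Gamma_k=0$ for $k\ll0$. It is basic, that is, its quotient by the graded Jacobson radical $J$ is a product of copies of $\CC$. It is prime, noetherian, of Gelfand-Kirillov dimension $3$, and bimodule $3$-Calabi-Yau of Gorenstein parameter $\ell\geq1$. Finally, either $\Gamma$ is nonnegatively graded, or it is the endomorphism algebra of a graded tilting module over a nonnegatively graded algebra $\Gamma'$ with all these properties.
\end{Conv}

For large $b$, the ideal generated by $\Gamma_{\geq b}$ has finite codimension and lies in $\Gamma_{\geq1}$. Hence some power of $J$ lies in $\Gamma_{\geq 1}$. It follows that minimal graded projective resolutions exist, and that $\Gamma$ is a quotient of $\CC Q$ for a finite quiver $Q$ whose arrows are homogeneous and form a basis of $J/J^2$. It also follows that
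\begin{equation}\label{eq:length}
\text{a path of degree $k$ which is nonzero in $\Gamma$ has length $O(|k|+1)$.}
\end{equation}
We put $P_i=e_i\Gamma$ and $S_i=P_i/P_iJ$.

We use the graded Goldie theorem \cite{GS} in the following form. Every nonzero graded ideal of $\Gamma$ contains a homogeneous regular element, and inverting all homogeneous regular elements gives a graded simple, graded artinian ring. In particular $J$ contains a homogeneous regular element. Its degree is positive, because a power of $J$ lies in $\Gamma_{\geq1}$.

\subsection{The bimodule resolution}
The minimal bimodule resolution of $\Gamma$ begins with
\[
B_1=\bigoplus_{a\colon i\to j}(\Gamma e_i\otimes e_j\Gamma)(-d_a)\longrightarrow B_0=\bigoplus_i\Gamma e_i\otimes e_i\Gamma,\qquad [a]\mapsto a\otimes e_j-e_i\otimes a .
\]
Its dual is again minimal, so the resolution is self-dual. We may therefore take
\[
B_2=\bigoplus_{a\colon i\to j}(\Gamma e_j\otimes e_i\Gamma)(d_a-\ell),\qquad B_3=B_0(-\ell),
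\]
with $B_3\to B_2$ dual to $B_1\to B_0$. The generator of $B_2$ indexed by $a$ is sent to a linear combination of terms $p[b]q$. Here $b$ is an arrow, and $p$ and $q$ are paths which by minimality are not both trivial. We fix one such expression for each $a$.

\begin{Def}
We denote by $\cZ$ the finite set of closed paths $apbq$ arising from these terms. Each $z\in\cZ$ has degree $\ell$ and length $|z|\geq3$.
\end{Def}

When $B_\bullet$ is the standard complex of a potential, as it is for skew-group algebras, $\cZ$ consists of the cycles of the potential, up to rotation. We will not need a potential.

\subsection{Hilbert series and ranks}
Define matrices by $H_{ij}(s)=h_{e_i\Gamma e_j}(s)$ and $A_{ij}(s)=\sum_{a\colon i\to j}e^{-d_as}$. Then $A=A(0)$ is the adjacency matrix of $Q$. The resolutions $S_i\otimes_\Gamma B_\bullet$ show that $H(s)$ is the inverse of
\begin{equation}\label{eq:C}
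C(s)=\bigl(I-A(s)\bigr)-e^{-\ell s}\bigl(I-A(-s)\bigr)^T ;
\end{equation}
compare \cite{RR}. This matrix has the symmetry
\begin{equation}\label{eq:sym}
C(-s)^T=-e^{\ell s}C(s).
\end{equation}
The entries of $H$ are rational in $t$ and have nonnegative coefficients. Since the Gelfand-Kirillov dimension is $3$, they converge for $s>0$, and $H$ has a pole of order $3$ at $s=0$. We put
\[
L=\lim_{s\to0}s^3H(s),\qquad y(s)=s^3H(s)\one,\qquad r=y(0)=L\one .
\]
The vector $y(s)$ is analytic at $0$, and by \eqref{eq:sym} it satisfies
\begin{equation}\label{eq:y}
C(s)y(s)=s^3\one,\qquad y(s)^TC(-s)=O(s^3).
\end{equation}
A finitely generated graded module $M$ has a finite projective resolution. Hence its \emph{rank} $\rk M=\lim_{s\to0} s^3h_M(s)$ exists, and $r_i=\rk P_i$. We write
\[
w_a=r_ir_j\ \text{ for }a\colon i\to j,\qquad N_0=\sum_ir_i^2,\qquad N_1=\sum_aw_a .
\]

\begin{Lem}\label{Lem:rank}
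Every nonzero graded submodule of $P_i$ has positive rank, and $L=rr^T/|r|$. In particular $\mult(\Gamma)=\tr L=N_0/|r|$.
\end{Lem}

\begin{proof}
For each $j$, the function $M\mapsto\lim s^3h_{Me_j}(s)$ is additive, nonnegative and invariant under shifts. It vanishes on $\Gamma/x\Gamma$ for every homogeneous regular $x$, and hence on all finitely generated torsion modules. The graded quotient ring has a single simple graded module up to shift. So the function is a multiple $c_j\,g(M)$ of the length $g(M)$ of the localisation of $M$. Thus $L_{ij}=g(P_i)c_j$. Now $L$ is nonzero, it is symmetric by \eqref{eq:sym}, and $g$ is positive on nonzero submodules of $P_i$. All claims follow.
\end{proof}

\begin{Lem}\label{Lem:det}
The determinant of $C$ is a polynomial in $t$ of degree at most $\ell|Q_0|$.
\end{Lem}

\begin{proof}
If $\Gamma$ is nonnegatively graded, then $0\leq d_a\leq\ell$, and the entries of $C$ are polynomials of degree at most $\ell$. Otherwise, express the classes of the summands of the tilting module in terms of the projective $\Gamma'$-modules. This gives a matrix $X$ which is invertible over $\ZZ[t^{\pm1}]$, and $H(s)=X(s)H'(s)X(-s)^T$. As $\det X=\pm t^k$, we get $\det C=\det C'$.
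\end{proof}

\section{Weights on cycles}\label{Sec:weights}
Let $m_a(z)$ be the number of occurrences of the arrow $a$ in the path $z$. The aim of this section is the following result.

\begin{Theo}\label{Theo:weights}
There are real numbers $\lambda_z\geq0$, for $z\in\cZ$, such that
\[
\sum_z\lambda_z\,m_a(z)=w_a\ \text{ for every arrow $a$},\qquad\sum_z\lambda_z\,(|z|-2)=N_0 .
\]
In particular $N_0<N_1\leq3N_0$.
\end{Theo}

For a dimer model on a torus, rescale $r$ to $\one$ and give every cycle of the potential the weight $\frac12$. The second equation is then Euler's formula. We will deduce the theorem from its dual form. A function on arrows is extended additively to paths.

\begin{Pro}\label{Pro:dual}
Let $u\colon Q_1\to\RR$ and $u_0\in\RR$ satisfy $u(z)\geq u_0$ for all $z\in\cZ$. Then
\[
\kappa:=2\sum_aw_au_a-u_0(N_1-N_0)\geq0 .
\]
\end{Pro}

This is an inequality of Hilbert-Mumford type for the potential. For noncommutative projective planes, the stability of potentials was studied in \cite{AOU}. We fix $u$ and $u_0$ until the proposition is proved.

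\subsection{Filtered complexes}
Let $U$ be a finite dimensional vector space with a decreasing filtration indexed by $\RR$. Its \emph{weight} is $\wt (U)=\sum_\alpha \alpha\dim(F^\alpha U/F^{>\alpha}U)$. Subspaces and quotients carry the induced filtrations, and the weight is additive on short exact sequences. If a linear bijection $U\to U'$ maps each $F^\alpha U$ into $F^{\alpha-c}U'$, then
\begin{equation}\label{eq:wt}
\wt(U)\leq\wt(U')+c\dim U .
\end{equation}

Let $F^\alpha\Gamma$ be the span of the paths $p$ with $u(p)\geq \alpha$. By \eqref{eq:length}, there is a constant $\beta$ such that all jumps of this filtration on $\Gamma_k$ have absolute value at most $\beta(|k|+1)$.

Let $V$ be a finite dimensional graded quotient of the right module $\Gamma$. Consider the complex $K=\Hom_{\Gamma^e}(B_\bullet,\Hom_\CC(V,\Gamma))$. Its terms are
\begin{gather*}
K^0=K^3=\bigoplus_i\Hom_\CC(Ve_i,\Gamma e_i),\\
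K^1=\bigoplus_{a\colon i\to j}\Hom_\CC(Ve_i,\Gamma e_j),\qquad K^2=\bigoplus_{a\colon i\to j}\Hom_\CC(Ve_j,\Gamma e_i).
\end{gather*}
Up to sign, the first and the last differential are
\[
(\partial\varphi)_a(v)=\varphi(v)a-\varphi(va),\qquad(\partial\psi)(v)=\sum_a\bigl(\psi_a(v)a-\psi_a(va)\bigr).
\]
To the summands of $K^0$, $K^1$, $K^2$ and $K^3$ we attach the pairs
\[
(d,c)=(0,0),\quad(d_a,u_a),\quad(\ell-d_a,u_0-u_a),\quad(\ell,u_0),
\]
respectively. A map in such a summand lies in $K_g$ if it raises degrees by $g+d$. It lies in $F^\alpha K$ if it raises the filtration by at least $\alpha+c$. All differentials preserve the grading and the filtration. For the middle one, this is the hypothesis $u(z)\geq u_0$.

The cohomology of $K$ is $\Ext^\ast_\Gamma(V,\Gamma)$, which is finite dimensional by the Calabi-Yau property. So $K_g$ is exact for $g\gg0$. We put
\[
\varepsilon_V(g)=\sum_{n=0}^3(-1)^n\wt(K^n_g),\qquad\delta_V(g)=\wt(\partial K^0_g)-\wt(K^0_g).
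\]
Both vanish for $g\ll0$. Finitely many values of $g$ will never affect the limits below.

\begin{Lem}\label{Lem:defect}
For $g\gg0$ we have $\delta_V(g)\geq0$ and $\varepsilon_V(g)\geq-\delta_V(g)$.
\end{Lem}

\begin{proof}
The first inequality is \eqref{eq:wt}. We claim that $\partial(F^\alpha K^2_g)=F^\alpha K^3_g$ for all $\alpha$ when $g\gg0$. Identify $\Hom_\CC(V,\Gamma)$ with $DV\otimes\Gamma$. Then $F^\alpha K^3_g$ is spanned by homogeneous tensors $\theta\otimes p$, where $p$ is a path and $\theta\in F^{\alpha+u_0-u(p)}DV$. If $p=p'a$, then $\theta\otimes p'$ lies in the summand of $F^\alpha K^2_g$ indexed by $a$, and its image is $\theta\otimes p-a\theta\otimes p'$. So modulo $\partial(F^\alpha K^2_g)$ we can move the arrows of $p$ to the first factor one at a time. For $g\gg0$ the degree of $p$ is large, so that $p\theta=0$. This proves the claim.

By the claim, the kernel of $K^2_g\to K^3_g$ has weight $\wt(K^2_g)-\wt(K^3_g)$. Apply \eqref{eq:wt} to the bijection from $K^1_g/\partial K^0_g$ to this kernel. We obtain
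\[
\wt(K^1_g)-\wt(K^0_g)-\delta_V(g)\leq\wt(K^2_g)-\wt(K^3_g).\qedhere
\]
\end{proof}

The defect $\delta_V$ need not be negligible for a fixed $V$. The next lemma will show that it is small compared with $\dim V$ for suitable large $V$.

\begin{Lem}\label{Lem:bound}
There is a constant $\beta'$ with the following property. Let $V=\Gamma/\mathfrak a$, where $\mathfrak a\subseteq J$ is a graded right ideal of finite codimension containing a homogeneous regular element $x$ of degree $m$. Then
\[
\limsup_{s\to0}\ s^3\sum_g\delta_V(g)e^{-gs}\leq\beta'm .
\]
\end{Lem}

\begin{proof}
Let $g\gg0$ and $K'=\{\varphi\in K^0_g\mid\varphi(1)=0\}$. We have $V=\CC Q_0\oplus J/\mathfrak a$ as a filtered $\CC Q_0$-module. Hence evaluation at $1$ identifies $K^0_g/K'$ with $\Gamma_g$ as a filtered space. Suppose that $\partial\varphi\in F^\alpha K^1_g$. Induction on the length of a path $p$ gives
\[
\varphi(p)-\varphi(1)p\in F^{\alpha+u(p)}\Gamma .
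\]
If $\varphi\in K'$, this says that $\varphi\in F^\alpha K^0_g$. Therefore $\wt(\partial K')=\wt(K')$. For general $\varphi$, it gives $\varphi(1)x\in F^{\alpha-\beta(m+1)}\Gamma$, because $x$ is zero in $V$.

Since $x$ is regular, $\partial\varphi\mapsto\varphi(1)x$ is a bijection $\partial K^0_g/\partial K'\to\Gamma_gx$. So \eqref{eq:wt} yields
\[
\delta_V(g)\leq\wt(\Gamma_gx)-\wt(\Gamma_g)+\beta(m+1)\dim\Gamma_g .
\]
The bound on the jumps of the filtration of $\Gamma_{g+m}/\Gamma_gx$ gives
\[
\wt(\Gamma_gx)\leq\wt(\Gamma_{g+m})+\beta(g+m+1)(\dim\Gamma_{g+m}-\dim\Gamma_g).
\]
Put $\sigma_g=\wt(\Gamma_g)+\beta(g+1)\dim\Gamma_g$. The two inequalities combine to
\[
\delta_V(g)\leq\sigma_{g+m}-\sigma_g+\beta\dim\Gamma_g .
\]
Up to a bounded term, the generating series of the right hand side is
\[
(e^{ms}-1)\sum_g\sigma_ge^{-gs}+\beta h_\Gamma(s).
\]
Here $\sum_g\sigma_ge^{-gs}=O(s^{-4})$ and $h_\Gamma(s)=O(s^{-3})$, and neither depends on $V$ or $x$. Since $m\geq 1$, the lemma follows.
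\end{proof}

\subsection{Existence of the weights}

\begin{proof}[Proof of Proposition \ref{Pro:dual}]
Define vectors $\eta(s)$ and $\Omega(s)$ by
\[
\eta_i(s)=s^3\sum_g\varepsilon_{S_i}(g)e^{-gs},\qquad \Omega_j(s)=\sum_k\wt(\Gamma_ke_j)e^{-ks}=O(s^{-4}).
\]
We have $s^3h_{\Gamma e_j}(s)\to r_j$, since $L$ is symmetric. The definition of $K$ for $V=S_i$ therefore gives $\eta(s)=s^3C(-s)\Omega(s)+b+o(1)$, where
\[
b_i=u_0r_i+\sum_{a\colon i\to j}u_ar_j-\sum_{a\colon j\to i}(u_0-u_a)r_j .
\]
Note that $r^Tb=\kappa$.

We first show that $\eta$ is bounded. The complex for $\Gamma/J$ is the direct sum of the complexes for the $S_i$, so $0\leq\delta_{S_i}(g)\leq\delta_{\Gamma/J}(g)$ for $g\gg0$. By Lemmas \ref{Lem:defect} and \ref{Lem:bound}, each $\eta_i$ is bounded below. By \eqref{eq:y} we have $r^TC(-s)=O(s)$, so $r^T\eta$ is bounded. As $r$ is positive, $\eta$ is bounded.

Hence $s^3C(-s)\Omega(s)$ is bounded too. Using $r=y(s)+O(s)$ and \eqref{eq:y}, we find
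\[
s^3r^TC(-s)\Omega(s)=s^3y(s)^TC(-s)\Omega(s)+O(s)=O(s).
\]
Thus $r^T\eta(s)\to\kappa$. Choose a sequence $s\to0$ along which $\eta(s)$ converges, say to $\eta^\ast$. Then $r^T\eta^\ast=\kappa$.

Now let $n\geq 1$ and $V=\Gamma/\Gamma_{\geq n}\Gamma$, and let $v^{(n)}$ be the dimension vector of $V$. For filtered spaces we have
\[
\wt(\Hom_\CC(U,U'))=\dim (U)\wt(U')-\wt(U)\dim (U').
\]
So in $\varepsilon_V(g)$, the weight of $V_ke_i$ is multiplied, up to sign, by the Euler characteristic of the complex for $S_i$ in degree $g+k$. That Euler characteristic is zero for $g\gg0$. Hence
\[
\varepsilon_V(g)=\sum_{i,k}\dim(V_ke_i)\,\varepsilon_{S_i}(g+k)\qquad\text{for }g\gg0 .
\]
Fix a homogeneous regular element $x\in J$. Then $x^n\in\Gamma_{\geq n}$, and Lemmas \ref{Lem:defect} and \ref{Lem:bound} give
\[
(v^{(n)})^T\eta^\ast\geq-\beta'n\deg (x) .
\]
There is a constant $c$ with $\Gamma_{\geq n}\subseteq\Gamma_{\geq n}\Gamma\subseteq\Gamma_{\geq n-c}$ for all $n$. So $v^{(n)}/n^3\to r/6$ by the Hardy-Littlewood Tauberian theorem. Dividing by $n^3$ and letting $n\to\infty$, we obtain $\kappa=r^T\eta^\ast\geq0$.
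\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:weights}]
Consider the cone in $\RR^{Q_1}\oplus\RR$ spanned by the vectors $((m_a(z))_a,1)$ for $z\in\cZ$. By Proposition \ref{Pro:dual}, a linear form which is nonnegative on this cone is nonnegative on $((w_a)_a,\frac12(N_1-N_0))$. By Farkas' lemma, this vector lies in the cone. Let $\lambda_z\geq0$ be its coefficients. Then the first equation holds, and summing it over $a$ gives $\sum_z\lambda_z|z|=N_1$. Together with $2\sum_z\lambda_z=N_1-N_0$, this gives the second equation. The last claim follows from $|z|-2<|z|\leq3(|z|-2)$.
\end{proof}

\begin{Rem}
Rescale $r$ to a primitive integer vector. Then $|Q_1|\leq3\sum_ir_i^2$, so only finitely many quivers occur for each rank vector. Also, a set of arrows which meets every $z\in\cZ$ exactly once has total weight $\frac12(N_1-N_0)$. For the McKay quiver of $G$, this number is $|G|$. For abelian $G$ we recover the fact that a cut has $|G|$ arrows \cite{DGA}.
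\end{Rem}

\section{Harder-Narasimhan factors}\label{Sec:HN}
Let $\cA=\qgr\Gamma$ be the category of finitely generated graded modules modulo the finite dimensional ones. In this section $\Hom$ and $\Ext$ are taken in $\cA$, and $\chi$ is the Euler form. The spaces $\Ext^n(X,Y)$ are finite dimensional and satisfy Serre duality
\begin{equation}\label{eq:Serre}
\Ext^n(X,Y)\simeq D\Ext^{2-n}(Y,X(-\ell)).
\end{equation}
For nonnegative gradings see \cite[Section 4]{MM}. The other case of Convention \ref{Conv} follows, because the tilting equivalence commutes with shifts and preserves the complexes with finite dimensional cohomology.

We have $\Ext^n_\Gamma(V,\Gamma)=0$ for $n\leq2$ and every finite dimensional $V$. So for graded projective modules $P$ and $P'$,
\begin{equation}\label{eq:depth}
\Hom(P,P')=\Hom_\Gamma(P,P')_0,\qquad\Ext^1(P,P')=0 .
\end{equation}

\subsection{Stability}
For a finitely generated graded module $M$, write
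\[
s^3h_M(s)=a_0+a_1s+a_2s^2+O(s^3).
\]
The triple $(a_0,a_1,a_2)\in\QQ^3$ is additive on $\cA$, and $a_0=\rk M$ lies in the discrete group $\sum_i\ZZ r_i$. If $M$ is nonzero in $\cA$, then $h_M(s)\to\infty$, so the first nonzero entry of the triple is positive.

For $a_0>0$, define the \emph{slope} $\mu(M)$ and the pair $\gamma(M)=(\mu(M),\nu(M))\in\QQ^2$ by
\[
s^3h_M(s)=a_0\exp\bigl(\mu(M)s+\nu(M)s^2+O(s^3)\bigr).
\]
Then $\gamma(M(k))=\gamma(M)+(k,0)$. We order $\QQ^2$ lexicographically, and put $\gamma=\infty$ for nonzero objects of rank $0$. Comparing values of $\gamma$ is the same as comparing the pairs $(a_1/a_0,a_2/a_0)$. So in a short exact sequence of nonzero objects, either all three values of $\gamma$ agree, or the middle one lies strictly between the outer ones. An object $X$ is \emph{semistable} if $\gamma(Y)\leq\gamma(X)$ for all nonzero $Y\subseteq X$.

The category $\cA$ is noetherian. It has no infinite descending chain along which $\gamma$ strictly increases: the rank would eventually be constant, and from then on $\gamma$ would decrease. Hence every object has a Harder-Narasimhan filtration, whose factors are semistable with strictly decreasing $\gamma$; see \cite{Rud} or the proof of \cite[Proposition 2.4]{Bri}. We simply call these its \emph{factors}. By Lemma \ref{Lem:rank}, the factors of a projective module have positive rank.

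As usual, the semistable objects with a fixed finite value of $\gamma$ form an abelian subcategory of finite length which is closed under extensions. If $F$ and $F'$ are semistable of positive rank and $p=\gamma(F')-\gamma(F)$, then
\begin{equation}\label{eq:vanish}
\Hom(F,F')=0\ \text{ if }p<0,\qquad\Ext^2(F,F')=0\ \text{ if }p>(-\ell,0).
\end{equation}
The second statement follows from the first by \eqref{eq:Serre}.

\subsection{The factors of the projectives}
Part (1) of the next lemma is a form of Mukai's lemma \cite{Muk}; compare the treatment of rigid sheaves on surfaces in \cite{Kul}.

\begin{Lem}\label{Lem:Mukai}
Let $P$ and $P'$ be finitely generated graded projective modules. Let $F$ and $F'$ range over their respective factors.
\begin{enumerate}
\item If $(-\ell,0)\leq\gamma(F')-\gamma(F)\leq0$, then $\Ext^1(F,F')=0$.
\item We have $\dim\Hom(P,P')=\sum_{\mu(F')\geq\mu(F)}\chi(F,F')$.
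\end{enumerate}
\end{Lem}

\begin{proof}
The two filtrations induce a finite decreasing filtration of $\RHom(P,P')$. Its piece of index $p$ is the sum of the $\RHom(F,F')$ with $\gamma(F')-\gamma(F)=p$. The differentials of the associated spectral sequence strictly increase $p$. By \eqref{eq:vanish}, a class in $\Ext^1$ with $(-\ell,0)\leq p\leq0$ neither receives nor supports a nonzero differential. Since $\Ext^1(P,P')=0$, this proves (1).

Let $X$ be the part of $\RHom(P,P')$ with $p\geq0$. By \eqref{eq:vanish}, the quotient by $X$ has no cohomology in degrees $\leq0$, and $H^2(X)=0$. Hence $H^0(X)=\Hom(P,P')$, and $H^1(X)$ embeds in $\Ext^1(P,P')=0$. So $\dim\Hom(P,P')$ is the sum of $\chi(F,F')$ over the pairs with $p\geq0$. The remaining pairs in (2) have $(-\ell,0)<p<0$. They contribute nothing, by (1) and \eqref{eq:vanish}.
\end{proof}

Let $F_1,\dots,F_n$ represent the indecomposable summands of the factors of all $P_i$, up to isomorphism and shift. We normalise them by $0\leq\mu(F_\alpha)<1$.

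\begin{Lem}\label{Lem:count}
In a suitable order, the objects $F_\alpha(k)$ with $0\leq k<\ell$ have a unitriangular Gram matrix for $\chi$. Moreover $n\leq|Q_0|$.
\end{Lem}

\begin{proof}
The slopes of two such objects $F$ and $F'$ differ by less than $\ell$. By Lemma \ref{Lem:Mukai} and \eqref{eq:vanish}, we have $\chi(F,F')=0$ if $\gamma(F)>\gamma(F')$. If $\gamma(F)=\gamma(F')$, then $\Ext^1(F,F')=0$ and $\chi(F,F')=\dim\Hom(F,F')$.

The semistable objects with a fixed value of $\gamma$ form a hereditary category, by \eqref{eq:vanish}. In such a category, a nonzero map between indecomposables without extensions is injective or surjective \cite[Lemma 4.1]{HR}. So our objects have endomorphism ring $\CC$. They also admit no oriented cycle of nonzero non-isomorphisms. Indeed, such a cycle would contain a proper surjection followed by a proper injection, and their composite is nonzero but neither injective nor surjective. This proves the first claim.

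It follows that $n\ell\leq\dim (K_0(\cA)\otimes\QQ)$. This space is spanned by the shifts of the $P_i$, and the shifts of the $S_i$ vanish in it. So it is a quotient of $\QQ[t^{\pm1}]^{Q_0}$ modulo the rows of $C$. By Lemma \ref{Lem:det}, its dimension is at most $\ell|Q_0|$.
\end{proof}

\subsection{A formula for the multiplicity}
We record the ranks and slopes of the factors by setting
\[
\rho_i(s)=\sum_{F\text{ factor of }P_i}\rk(F)\,e^{\mu(F)s},\qquad\Phi(s)=\rho(-s)^TC(s)\rho(s).
\]
Then $\Phi(s)=\sum_xc_xe^{-\ell xs}$ is a finite sum over rational numbers $x$.

\begin{Pro}\label{Pro:support}
We have $\Phi(s)=|r|s^3+O(s^4)$, and $c_x=0$ unless $0\leq x\leq1$.
\end{Pro}

\begin{proof}
Since $a_0$ and $a_1$ are additive, $\rho(s)=y(s)+s^2b(s)$ with $b$ analytic at $0$. By \eqref{eq:y},
\begin{align*}
\Phi(s)&=\rho(-s)^TC(s)y(s)+s^2y(-s)^TC(s)b(s)+s^4b(-s)^TC(s)b(s)\\
&=|r|s^3+O(s^4).
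\end{align*}

For the second claim, let $q$ be a common denominator of the slopes $\mu(F_\alpha)$. We work with formal Laurent series in $e^{-s/q}$. Let $m_{i\alpha k}$ be the multiplicity of $F_\alpha(k)$ in the direct sum of the factors of $P_i$. Define matrices by
\[
M_{i\alpha}(s)=\sum_km_{i\alpha k}\,e^{(\mu(F_\alpha)+k)s},\qquad\widetilde H_{\alpha\beta}(s)=\sum_k\chi(F_\beta,F_\alpha(k))\,e^{-(\mu(F_\alpha)+k-\mu(F_\beta))s},
\]
where the second sum runs over the $k$ with $\mu(F_\alpha)+k\geq\mu(F_\beta)$. By \eqref{eq:depth}, we have $e_i\Gamma_ke_j=\Hom(P_j,P_i(k))$. So Lemma \ref{Lem:Mukai}(2) says that
\[
H(s)=M(s)\widetilde H(s)M(-s)^T .
\]
The matrix $H$ is invertible, and $n\leq|Q_0|$ by Lemma \ref{Lem:count}. Hence $M$ is square and invertible, and
\[
M(-s)^TC(s)M(s)=\widetilde H(s)^{-1}.
\]
Now $\widetilde H$ is a power series. Its constant term is block diagonal, with one block for each value of $\mu(F_\alpha)$, and the blocks are unitriangular by Lemma \ref{Lem:count}. So $\widetilde H^{-1}$ is a power series as well.

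Put $\tilde r=(\rk F_\alpha)_\alpha$. Then $\rho=M\tilde r$, and so $\Phi=\tilde r^T\widetilde H^{-1}\tilde r$. This shows that $c_x=0$ for $x<0$. Finally, \eqref{eq:sym} gives $\Phi(-s)=-e^{\ell s}\Phi(s)$, which means $c_{1-x}=-c_x$. Thus $c_x=0$ for $x>1$.
\end{proof}

It is convenient to restate this in terms of averages. Choose a factor $F$ of $P_i$ at random, with probability $\rk (F)/r_i$, and let $X_i=\mu(F)/\ell$. Let the $X_i'$ be copies of these random variables which are independent of the $X_i$. For an arrow $a\colon i\to j$, put
\[
Y_a=d_a/\ell+X_i-X_j' .
\]
We also put $\phi(x)=\frac16x(1-x)(1-2x)$.

\begin{Cor}\label{Cor:formula}
Let $f\colon\RR\to\RR$ be any function which agrees with $\phi$ on $[0,1]$ and satisfies $f(1-x)=-f(x)$. Then
\[
\frac{N_0}{\ell^3\mult(\Gamma)}=\sum_aw_a\,\EE f(Y_a)-\sum_ir_i^2\,\EE f(X_i-X_i').
\]
\end{Cor}

\begin{proof}
By \eqref{eq:C} we have $\Phi(s)=\Psi(s)-e^{-\ell s}\Psi(-s)$, where
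\[
\Psi(s)=\rho(-s)^T(I-A(s))\rho(s)=\sum_ir_i^2\,\EE e^{-\ell(X_i-X_i')s}-\sum_aw_a\,\EE e^{-\ell Y_as}.
\]
Since $f(1-x)=-f(x)$, the right hand side of the claimed formula equals $-\frac12\sum_xc_xf(x)$. By Proposition \ref{Pro:support}, we may replace $f$ by $\phi$ in this sum. The same proposition gives $\sum_xc_xx^k=0$ for $k\leq2$, and $\sum_xc_xx^3=-6|r|/\ell^3$. The leading coefficient of $\phi$ is $\frac13$, so the right hand side is $|r|/\ell^3$. Now use Lemma \ref{Lem:rank}.
\end{proof}

If every $X_i$ is constant and $f=\phi$, this is the cubic formula of \cite{Eag}. What we gain is the freedom to choose $f$ outside $[0,1]$.

\section{The inequality}\label{Sec:main}
We use the function
\[
f(x)=\begin{cases}-x/36&\text{if }x\leq0,\\ \phi(x)&\text{if }0\leq x\leq1,\\(1-x)/36&\text{if }x\geq1 .\end{cases}
\]
It satisfies the hypotheses of Corollary \ref{Cor:formula}.

\begin{Lem}\label{Lem:f}
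The function $f$ has the following properties.
\begin{enumerate}
\item We have $f(x)+f(-x)\geq0$, with equality only for $x=0$.
\item If $m\geq3$ and $x_1,\dots,x_m$ are real numbers with sum $1$, then
\[
f(x_1)+\dots+f(x_m)\leq\frac{m-2}{27},
\]
with equality only for $m=3$ and $x_1=x_2=x_3=\frac13$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $g(x)=f(x)+x/36$. Then $g=0$ on $(-\infty,0]$ and $g=\frac1{36}$ on $[1,\infty)$. For $0<x\leq1$ we have
\[
g(x)=x\left(\tfrac16(1-x)(1-2x)+\tfrac1{36}\right)>0,
\]
because $(1-x)(1-2x)\geq-\frac18$. As $f(x)+f(-x)=g(|x|)$, this proves (1). Since $g(x)+g(1-x)=\frac1{36}$, it also shows that $g\leq\frac1{36}$ everywhere.

For (2), suppose first that some $x_k\leq0$. Then
\[
\sum_kf(x_k)=\sum_kg(x_k)-\frac1{36}\leq\frac{m-2}{36}<\frac{m-2}{27}.
\]
Otherwise all $x_k$ lie in $(0,1)$. By Newton's identities, $\sum_k\phi(x_k)$ is the third elementary symmetric function of the $x_k$. By Maclaurin's inequality it is at most
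\[
\binom m3\frac1{m^3}=(m-2)\,\frac{m-1}{6m^2}\leq\frac{m-2}{27}.
\]
The first bound is attained only if all $x_k$ are equal, and the second only if $m=3$.
\end{proof}

\begin{Theo}\label{Theo:main}
Let $\Gamma$ be as in Convention \ref{Conv}. Then $\ell^3\mult(\Gamma)\geq27$. Equality holds if and only if $Q$ satisfies \eqref{eq:McKay} and there are real numbers $\mu_i$ such that
\begin{equation}\label{eq:level}
d_a=\ell/3+\mu_j-\mu_i\qquad\text{for every arrow }a\colon i\to j .
\end{equation}
In that case $\Gamma$ is graded by path length, and it is Koszul for this grading.
\end{Theo}

\begin{proof}
Let $z=a_1\cdots a_m\in\cZ$. At each of the $m$ vertex positions around $z$, place an independent copy of the variable $X_i$ of that vertex. This realises $Y_{a_1},\dots,Y_{a_m}$, each with its correct distribution, on a common probability space. Their sum is $1$, because $z$ is closed and has degree $\ell$. By Lemma \ref{Lem:f}(2),
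\[
\sum_am_a(z)\,\EE f(Y_a)\leq\frac{|z|-2}{27}.
\]
Multiply by the weights $\lambda_z$ of Theorem \ref{Theo:weights} and sum over $z$. This gives
\[
\sum_aw_a\,\EE f(Y_a)\leq\frac{N_0}{27}.
\]
The distribution of $X_i-X_i'$ is symmetric, so $\EE f(X_i-X_i')\geq0$ by Lemma \ref{Lem:f}(1). Corollary \ref{Cor:formula} now gives $\ell^3\mult(\Gamma)\geq27$.

For the equality case, put $\tau=e^{-\ell s/3}$. Whenever \eqref{eq:level} holds, the matrix $U=\diag(e^{\mu_is})$ satisfies
\begin{equation}\label{eq:conj}
U^{-1}C(s)U=I-\tau A+\tau^2A^T-\tau^3I .
\end{equation}

Suppose that $\ell^3\mult(\Gamma)=27$. By Lemma \ref{Lem:f}(1), each $X_i$ is constant, say $X_i=\mu_i/\ell$. Every arrow $a$ lies on a cycle $z$ with $\lambda_z>0$, since $w_a>0$. So Lemma \ref{Lem:f}(2) forces $Y_a=\frac13$, which is \eqref{eq:level}. Moreover $Ur=\rho(s)=y(s)+O(s^2)$, so $C(s)Ur=O(s^2)$ by \eqref{eq:y}. In view of \eqref{eq:conj}, the terms of order $0$ and $1$ give
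\[
Ar=A^Tr,\qquad Ar-2A^Tr+3r=0 .
\]
Hence \eqref{eq:McKay} holds with $v=r$.

Conversely, assume \eqref{eq:McKay} and \eqref{eq:level}. By \eqref{eq:conj} we have $H(s)Uv=(1-\tau)^{-3}Uv$, and therefore $Lv=(3/\ell)^3v$. Since $L$ has rank one, $\mult(\Gamma)=\tr L=27/\ell^3$.

Finally, under \eqref{eq:level} the length of a path is determined by its degree and its endpoints. So path length is a grading of $\Gamma$. Every $z\in\cZ$ then has length $3$, so $B_\bullet$ is a linear resolution.
\end{proof}

\section{Applications}\label{Sec:applications}
\subsection{Tame algebras and McKay quivers}
Let $\Lambda$ be a basic, ring-indecomposable $2$-representation infinite algebra. Its $3$-preprojective algebra $\Pi$ has $\Pi_k=\nu_2^{-k}\Lambda$, where $\nu_2$ is the derived higher Auslander-Reiten translation. The algebra $\Pi$ is locally finite and bimodule $3$-Calabi-Yau of Gorenstein parameter $1$ \cite[Theorem 4.35]{HIO}. One calls $\Lambda$ \emph{$2$-representation tame} if $\Pi$ is a finite module over a noetherian central subring \cite[Section 6]{HIO}.

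\begin{Cor}\label{Cor:tame}
If $\Lambda$ is $2$-representation tame, then $\mult(\Pi)\geq27$. Equivalently,
\[
\lim_{n\to\infty}\frac1{n^3}\sum_{k=0}^n\sum_i\dim\Hom_\Lambda\bigl(e_i\Lambda,\nu_2^{-k}(e_i\Lambda)\bigr)\geq\frac92 .
\]
If equality holds, then $\Pi$ is Koszul, its quiver satisfies \eqref{eq:McKay}, and $\Lambda$ is levelled: there is a function on its vertices which increases by $1$ along each of its arrows.
\end{Cor}

\begin{proof}
The algebra $\Pi$ is finitely generated and finite over its centre. So its simple modules are finite dimensional, and by Calabi-Yau duality they all have projective dimension $3$. Such an algebra is a finite product of prime rings \cite{SZ}, each of Gelfand-Kirillov dimension $3$ \cite[Theorem 2.3]{SVdB}. Central idempotents of $\Pi$ lie in $\Pi_0=\Lambda$, so $\Pi$ is prime. Hence Theorem \ref{Theo:main} applies. The limit equals $\mult(\Pi)/6$ by the Tauberian theorem. In the case of equality, $i\mapsto-3\mu_i$ is the required function.
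\end{proof}

\begin{Exp}\label{Exp:groups}
Let $G\leq\SL_3(\CC)$ be a finite group which contains the centre of $\SL_3(\CC)$. Restriction to the centre gives each irreducible representation $i$ a label $c_i\in\{0,1,2\}$, which increases by $1$ modulo $3$ along every arrow of the McKay quiver. The arrows from label $2$ to label $0$ form a cut. For types (C) and (D), this is the cut constructed in the proof of the main theorem of \cite{DG}. Its degrees are $d_a=\frac13(1+c_i-c_j)$, so \eqref{eq:level} holds with $\ell=1$. Hence all these algebras attain the bound of Corollary \ref{Cor:tame}.

For comparison, let $a,b,c$ be positive integers with greatest common divisor $1$ and sum $n$. Grading the variables by $a,b,c$ gives a cut for the cyclic group generated by $\frac1n(a,b,c)$. Here $\mult(\Pi)=n^3/(abc)$, and Corollary \ref{Cor:tame} is the inequality between the arithmetic and the geometric mean.
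\end{Exp}

\subsection{Noncommutative crepant resolutions}
Let $R=\bigoplus_{k\geq0}R_k$ be a finitely generated normal Gorenstein domain of dimension $3$, with $R_0=\CC$ and canonical module $R(-\ell)$, where $\ell\geq1$. Its \emph{volume} is
\[
\vol(R)=\ell^3\lim_{s\to0}s^3h_R(s).
\]
A \emph{graded noncommutative crepant resolution} of $R$ is an algebra $\End_R(M)$ which has finite global dimension and is Cohen-Macaulay over $R$, where $M\neq0$ is a finitely generated graded reflexive module \cite{VdB}. Such an algebra is prime and noetherian of Gelfand-Kirillov dimension $3$. It is symmetric over $R$, and so it is bimodule $3$-Calabi-Yau of Gorenstein parameter $\ell$; see \cite[Section 7.2]{Gin} and \cite{SVdB}.

\begin{Cor}\label{Cor:NCCR}
Suppose that $R$ has a nonnegatively graded noncommutative crepant resolution. Let $\End_R(M)$ be any graded noncommutative crepant resolution of $R$, and let $M_1,\dots,M_n$ be the indecomposable summands of $M$ up to isomorphism and shift. Then
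\[
\vol(R)\cdot\sum_{i=1}^n(\rk_RM_i)^2\geq27 .
\]
In particular, $\sum_i(\rk_RM_i)^2\geq|G|$ if $R=\CC[x_1,x_2,x_3]^G$ for a finite group $G\leq\SL_3(\CC)$, with the standard grading.
\end{Cor}

\begin{proof}
We may assume that $M=\bigoplus_iM_i$. Let $\Gamma'=\End_R(M')$ be a basic, nonnegatively graded resolution. In dimension $3$, the module $\Hom_R(M',M)$ is a tilting $\Gamma'$-module with endomorphism algebra $\Gamma=\End_R(M)$ \cite[Section 8]{IR}. So $\Gamma$ satisfies Convention \ref{Conv}. The $R$-module $e_i\Gamma e_i=\End_R(M_i)$ has rank $(\rk_RM_i)^2$. Hence the left hand side is $\ell^3\mult(\Gamma)$, and Theorem \ref{Theo:main} applies. For an invariant ring, the skew-group algebra is a nonnegatively graded resolution, and $\vol(R)=27/|G|$.
\end{proof}

In the normalisation of \cite{Gul,Eag}, the central charge attached to the grading is $27/(4\vol(R))$, up to the square of the number of branes. So the corollary bounds it by $\frac14\sum_i(\rk_RM_i)^2$. This is the bound considered in \cite[Section 4.2]{Gul}.

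\begin{Exp}
Let $R$ be the toric ring of the cone over a lattice polygon $\Delta$, graded by a rational interior point $\xi$ of $\Delta$. Then $\vol(R)=2\area((\Delta-\xi)^\circ)$, where ${}^\circ$ denotes the polar polygon. A consistent dimer model gives a resolution with $2\area(\Delta)$ summands, all of rank one \cite{Gul,Bro}. Writing $\xi$ as a convex combination of the corners, and using the corresponding perfect matchings, we can grade this resolution nonnegatively. Corollary \ref{Cor:NCCR} becomes
\[
\area(\Delta)\cdot\area((\Delta-\xi)^\circ)\geq\frac{27}4,
\]
which is Mahler's inequality \cite{Mah}.
\end{Exp}

\begin{Rem}
Theorem \ref{Theo:main} characterises the extremal algebras by their quiver and grading, but it does not classify them. They need not be skew-group algebras: the Calabi-Yau Sklyanin algebras on three generators are extremal too. The proof also uses both the grading and the dimension. We do not know whether \eqref{eq:Mahler} holds for ungraded singularities, with the normalised volume in place of $\vol(R)$. Nor do we know whether the analogous bound $n^n$ holds for noncommutative crepant resolutions in dimension $n\geq4$.
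\end{Rem}

\end{document}
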